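\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\title{A short proof of the optimal Seginer inequality\\ for random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lin and Lu proved that the expected injective norm of an order-$k$
tensor with centered i.i.d.\ entries is at most $C\sqrt{k\log k}$
times the expected largest Euclidean norm of a fiber. We give a short,
self-contained proof of a stronger inequality. We shrink the squared
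coordinates of a near-maximizer by geometrically increasing amounts,
control all possible steps by one union bound, and add up the steps.
\end{abstract}

\section{Introduction}

Let $T=(T_\alpha)$ be a real tensor of order $k\ge2$, indexed by
$\alpha\in[n_1]\times\dots\times[n_k]$, where $n_j\ge1$. Write
$|\cdot|$ for the Euclidean norm. For $x=(x_1,\dots,x_k)$ with
$x_j\in\R^{n_j}$, put
\[
 x_\alpha=\prod_{j=1}^k x_{j,\alpha_j},\qquad
 T(x)=\sum_\alpha T_\alpha x_\alpha,\qquad
 \norm T=\max_{|x_1|,\dots,|x_k|\le1}T(x).
\]
Thus $\norm T$ is the injective norm. A \emph{fiber} in mode $j$ is a
vector obtained from $T$ by varying the $j$th index and fixing the
others. Let $f_j(T)$ be the largest Euclidean norm of such a fiber, and
set
\[
 f(T)=\max_j f_j(T),\qquad g(T)=\Bigl(\sum_{j=1}^k f_j(T)^2\Bigr)^{1/2}.
\]
These are all norms, and $g(T)\le\sqrt k\,f(T)$. Taking all but one of
the $x_j$ to be coordinate vectors shows that $f(T)\le\norm T$. So only
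the middle inequality in the following theorem needs proof.

\begin{theorem}\label{thm:main}
For every $k\ge2$, every format, and every tensor $T$ with centered,
integrable, i.i.d.\ entries,
\[
 \E f(T)\le\E\norm T\le10^4\sqrt{\log_2k}\;\E g(T)
 \le10^4\sqrt{k\log_2k}\;\E f(T).
\]
\end{theorem}

\paragraph{Previous results.}
Seginer \cite{Seg} proved $\E\norm T\le C\,\E f(T)$ for matrices.
For tensors with $\sigma$-subgaussian entries, Tomioka and Suzuki
\cite{TS} obtained a bound of order $\sigma(\sum_jn_j)^{1/2}\sqrt{\log k}$.
Lucca and Pesenti \cite[Conjecture 1.8]{LP} conjectured that
$\E\norm T\le C_k\max_j\E f_j(T)$ for every centered entry law, and
proved a version under a moment equivalence assumption. Zhou and Zhu
\cite{ZZ} treated Bernoulli entries at fixed order. Lin and Lu
\cite[Theorems 1.1 and 1.2]{LL} settled the conjecture. They proved
\begin{equation}\label{eq:LL}
 \E\norm T\le C\sqrt{k\log k}\;\E f(T)
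\end{equation}
and showed that the factor $\sqrt{k\log k}$ is optimal. To our
knowledge, theirs is the only previous proof for general entry laws,
even with an unspecified dependence on $k$. The later work of Dai and
Wang \cite{DW} uses generic chaining to treat inhomogeneous Gaussian
and sparse Gaussian tensors, with constants depending on $k$.

\paragraph{What is new.}
The main contribution is a simpler proof of \eqref{eq:LL}. The proof in
\cite{LL} splits $T(x)$ into light and heavy summands. For the heavy
ones it analyzes the maximizer of an auxiliary nonlinear process, runs
an iterative deletion procedure on entries and coordinates, and
transfers the resulting estimates to rounded and renormalized vectors
on grids that depend on the support size. Our proof has none of these
steps. It uses one fixed grid, one scalar tail bound and one telescoping
sum. It also needs no concentration inequality for $f(T)$ and no
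separate norm estimate for the large entries. The whole proof is in
Section~\ref{sec:proof} and quotes no result from the literature.

The bound in terms of $g$ is also stronger than \eqref{eq:LL}. For
example, for random signs in the format $k\times2\times\dots\times2$ it
gains a factor of order $\sqrt k$. Section~\ref{sec:comp}, which is not
needed for Theorem~\ref{thm:main}, deduces the factor $\sqrt{k\log k}$
in the normalization of Lucca and Pesenti, which is not established in
\cite{LL}. It also gives a short proof of the optimality result of
\cite{LL}.

\paragraph{The idea, and credit.}
Subtract $\delta$ from every squared coordinate of $x$, stopping at
zero. If $x$ has $v$ nonzero coordinates, this lowers the suitably
normalized form by at most about $\delta v\log k$, plus a term
quadratic in the entries. Repeat with geometrically increasing
$\delta$ until $\prod_j|x_j|$ drops to $1/4$. The sum of the numbers
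$\delta v$ is controlled by the squared length lost before the last
step, which is bounded independently of $k$. The sum of the quadratic
terms is controlled, deterministically, by $g^2$.

We borrow three ideas from \cite[Section 3]{LL}: the weight
$\sum_jx_{j,\alpha_j}^{-2}$ and its relation to fibers, the
discretization of squared coordinates, and the use of a Poisson-type
tail to pay for the choice of a sparse support. The last goes back to
Kahn and Szemer\'edi \cite{FKS}. Subtracting a quadratic term in place
of a boundedness assumption is familiar from offset Rademacher
processes \cite{LRS}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $d=n_1+\dots+n_k$ and $\ell=\log_2k\ge1$. Logarithms without a
subscript are natural. We begin with a variant of Bennett's inequality.

\begin{lemma}\label{lem:tail}
Let $Z_\alpha$ be finitely many independent centered random variables
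with $\sum_\alpha\E Z_\alpha^2\le V$. For $t\ge V>0$,
\[
 \PP\Bigl(\sum_\alpha(Z_\alpha-Z_\alpha^2)>t\Bigr)\le(eV/t)^t.
\]
\end{lemma}

\begin{proof}
Let $\lambda\ge0$, $z\in\R$ and $y=\min(z,1)$. Then $z-z^2\le y\le z$
and $y^2\le z^2$. Since $(e^a-1-a)/a^2$ is increasing in $a$,
\[
 e^{\lambda(z-z^2)}\le e^{\lambda y}
 \le1+\lambda y+(e^\lambda-1-\lambda)y^2\le1+\lambda z+e^\lambda z^2.
\]
By independence and Markov's inequality, the probability is at most
$\exp(e^\lambda V-\lambda t)$. Take $e^\lambda=t/V$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $0<\eta\le1$, and let $W$ have independent centered entries with
$\E W_\alpha^2\le\eta\ell/d$. With probability at least $1-\eta$,
\[
 \norm W\le24\,g(W)^2+600\,\ell.
\]
\end{proposition}

\begin{proof}
A tuple $x$ has $d$ coordinates $x_{j,i}$. Let $v(x)$ be the number of
nonzero ones. Define a grid, shrinking maps and step sizes by
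\begin{gather*}
 G=\bigl\{x:\ |x_j|\le1\text{ and }4kd\,x_{j,i}^2\in\mathbb Z
          \text{ for all }j,i\bigr\},\\
 (S_\delta x)_{j,i}=\sgn(x_{j,i})\sqrt{(x_{j,i}^2-\delta)_+}\,,\qquad
 \delta_s=4^s/d\quad(s=0,1,2,\dots).
\end{gather*}
Note that $S_\delta S_{\delta'}=S_{\delta+\delta'}$ and that each
$S_{\delta_s}$ maps $G$ into $G$.

\medskip\noindent\emph{Step 1: the union bound.}
We claim that with probability at least $1-\eta$, for all $x\in G$ and
$s\ge0$, the point $y=S_{\delta_s}x$ satisfies
\begin{equation}\label{eq:step}
 W(x)-W(y)\le\sum_\alpha W_\alpha^2\,\frac{(x_\alpha-y_\alpha)^2}{\delta_s}
   +10\ell\bigl(\delta_s v(x)+2^{-s}\bigr).
\end{equation}
This is trivial for $x=0$. Fix $s\ge0$ and $1\le v\le d$, and put
$m=v+8^{-s}d$. For $x\in G$ with $v(x)=v$, inequality \eqref{eq:step}
says that $\sum_\alpha(Z_\alpha-Z_\alpha^2)\le10\ell m$, where
$Z_\alpha=W_\alpha(x_\alpha-y_\alpha)/\delta_s$. Since
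$\sum_\alpha(x_\alpha-y_\alpha)^2\le\sum_\alpha x_\alpha^2\le1$,
\[
 \sum_\alpha\E Z_\alpha^2\le\eta\ell d\,16^{-s}\le\eta\ell m\,2^{-s}.
\]
By Lemma~\ref{lem:tail}, \eqref{eq:step} fails for this $x$ with
probability at most
\[
 (e\eta2^{-s}/10)^{10\ell m}\le\eta\,2^{-10(s+1)\ell m}.
\]
Such an $x$ is determined by its support, its signs, and the partial
sums of the $v$ positive integers $4kd\,x_{j,i}^2$. These partial sums
form a $v$-element subset of $[4k^2d]$. The number of such $x$ is
therefore at most
\[
 2^v\binom dv\binom{4k^2d}{v}
 \le\Bigl(\frac{8kd}v\Bigr)^{2v}
 \le\Bigl(\frac{8kd}m\Bigr)^{2m}
 \le(k\,8^{s+1})^{2m}\le2^{8(s+1)\ell m}.
\]
The first inequality uses $\binom nv\le(en/v)^v$. The second holds
because $v\le m\le2d$ and $a\mapsto(8kd/a)^{a}$ increases on
$(0,8kd/e]$. As $(s+1)\ell m\ge s+v$, the total failure probability is
at most $\eta\sum_{s\ge0}\sum_{v\ge1}4^{-s-v}<\eta$. This proves the
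claim.

The rest of the proof is deterministic. Assume that \eqref{eq:step}
holds for all $x\in G$ and $s\ge0$.

\medskip\noindent\emph{Step 2: telescoping.}
Take $z$ with $|z_j|\le1$ and $W(z)=\norm W$. Round its coordinates
toward zero to get $x\in G$ with
$(z_{j,i}-x_{j,i})^2\le z_{j,i}^2-x_{j,i}^2\le1/(4kd)$.
By Cauchy--Schwarz, $\sum_j|z_j-x_j|\le1/2$. Replacing the factors one
at a time gives $W(x)\ge\norm W/2$.

Put $x^{(0)}=x$ and $x^{(s+1)}=S_{\delta_s}x^{(s)}$. This sequence
stays in $G$ and is eventually zero. Let $r$ be the first index with
$\prod_j|x_j^{(r)}|\le1/4$. Then $W(x^{(r)})\le\norm W/4$, and summing
\eqref{eq:step} over $0\le s<r$ gives
\begin{equation}\label{eq:sum}
 \tfrac14\norm W\le W(x^{(0)})-W(x^{(r)})
 \le\sum_\alpha W_\alpha^2\,q_\alpha+10\ell\,(A+2),
\end{equation}
where
\[
 A=\sum_{s<r}\delta_s\,v(x^{(s)}),\qquad
 q_\alpha=\sum_{s<r}\frac{(x^{(s)}_\alpha-x^{(s+1)}_\alpha)^2}{\delta_s}.
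\]
If $r=0$ then $W=0$, so assume $r\ge1$. It suffices to show that
$A\le13$ and $\sum_\alpha W_\alpha^2q_\alpha\le6g(W)^2$.

\medskip\noindent\emph{Step 3: the support sizes.}
The term $s=0$ of $A$ is at most $1$. For $s\ge1$, the square of each
nonzero coordinate of $x^{(s)}$ decreased by exactly
$\delta_{s-1}=\delta_s/4$ in the preceding step. Hence
$\delta_sv(x^{(s)})\le4\sum_j(|x_j^{(s-1)}|^2-|x_j^{(s)}|^2)$.
Summing, and using $1-a\le-\log a$ and the minimality of $r$, we get
\[
 A\le1+4\sum_j\bigl(1-|x_j^{(r-1)}|^2\bigr)
  \le1-8\log\prod_j|x_j^{(r-1)}|\le1+8\log4<13.
\]

\medskip\noindent\emph{Step 4: the quadratic terms.}
Fix $\alpha$ with $x_\alpha\ne0$, and put
$w=\sum_jx_{j,\alpha_j}^{-2}$ and $a_s=2\delta_sw$. We have
$x^{(s+1)}=S_\tau x$ with $\tau=\delta_0+\dots+\delta_s\le2\delta_s$.
Since $\prod_j(1-b_j)_+^{1/2}\ge(1-\sum_jb_j)_+$ for $b_j\ge0$,
\[
 1\ge\frac{x^{(s)}_\alpha}{x_\alpha}\ge\frac{x^{(s+1)}_\alpha}{x_\alpha}
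 =\prod_j\Bigl(1-\frac{\tau}{x_{j,\alpha_j}^2}\Bigr)_+^{1/2}
 \ge(1-a_s)_+.
\]
Thus $|x^{(s)}_\alpha-x^{(s+1)}_\alpha|\le|x_\alpha|\min(1,a_s)$.
The sequence $a_s$ is geometric with ratio $4$, so
$\sum_s\min(a_s,1/a_s)\le\frac43+\frac43<3$. Therefore
\[
 q_\alpha\le2wx_\alpha^2\sum_s\min(a_s,1/a_s)\le6wx_\alpha^2
 =6\sum_j\prod_{h\ne j}x_{h,\alpha_h}^2.
\]
The last expression also bounds $q_\alpha$ when $x_\alpha=0$, because
then $q_\alpha=0$. For each $j$, summing first over $\alpha_j$ gives
\[
 \sum_\alpha W_\alpha^2\prod_{h\ne j}x_{h,\alpha_h}^2
 \le f_j(W)^2\prod_{h\ne j}|x_h|^2\le f_j(W)^2.
\]
Hence $\sum_\alpha W_\alpha^2q_\alpha\le6g(W)^2$, and \eqref{eq:sum}
yields $\norm W/4\le6g(W)^2+150\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=T-T'$, where $T'$ is an independent copy of $T$, and write
$g=g(X)$. Jensen's inequality and the triangle inequality give
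$\E\norm T\le\E\norm X$ and $\E g\le2\,\E g(T)$. Fix $u>0$ and put
\[
 Y_\alpha=\frac{X_\alpha}u\,\mathbf 1\{kX_\alpha^2\le u^2\},\qquad
 \eta=d\,\E Y_\alpha^2.
\]
The $Y_\alpha$ are i.i.d.\ and, by symmetry, centered. Since
$g^2\ge kX_\alpha^2$ for every $\alpha$, on the event $\{g\le u\}$ we
have $Y=X/u$ and $g(Y)\le1$. Proposition~\ref{prop:core}, applied to
$W=\sqrt\ell\,Y$, gives
\begin{equation}\label{eq:tail}
 \PP\bigl(\norm X>624\sqrt\ell\,u\bigr)\le\PP(g>u)+\min(1,\eta).
\end{equation}
(This is trivial if $\eta>1$, and also if $\eta=0$, when $Y=0$ almost
surely.)

The $k$ fibers through a fixed position meet only at that position.
Adding their squared norms gives
\[
 g^2/u^2\ge g(Y)^2\ge k\xi_0^2+\xi_1^2+\dots+\xi_{d-k}^2,
\]
where the $\xi_i$ are entries of $Y$ at distinct positions. The terms
on the right are independent, lie in $[0,1]$, and have total mean
$\eta$. Since $e^{-a}\le1-a/2$ on $[0,1]$, it follows that
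$\E e^{-g^2/u^2}\le e^{-\eta/2}$. Hence
\[
 \min(1,\eta)\le3(1-e^{-\eta/2})\le3\,\E\bigl(1-e^{-g^2/u^2}\bigr)
 \le3\,\E\min(1,g^2/u^2).
\]
So the right side of \eqref{eq:tail} is at most $4\,\E\min(1,g^2/u^2)$.
Integrate over $u>0$, using $\int_0^\infty\min(1,g^2/u^2)\,du=2g$:
\[
 \E\norm T\le\E\norm X\le624\cdot8\sqrt\ell\;\E g
 \le10^4\sqrt\ell\;\E g(T).\qedhere
\]
\end{proof}

\section{Two complements}\label{sec:comp}

First, the expectation can be moved inside the sum over modes. This
gives the conjecture of Lucca and Pesenti, in their normalization, with
the factor $\sqrt{k\log k}$.

\begin{proposition}\label{prop:modes}
Under the hypotheses of Theorem~\ref{thm:main},
$\E g(T)\le4\bigl(\sum_j(\E f_j(T))^2\bigr)^{1/2}$. Consequently,
\[
 \E\norm T\le4\cdot10^4\sqrt{k\log_2k}\;\max_j\E f_j(T).
\]
\end{proposition}

\begin{proof}
We use the classical stopping argument of Hoffmann-J{\o}rgensen. Write
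$F_j=f_j(T)$ and $M=\max_\alpha|T_\alpha|$, so that $M\le F_j$. Order
the positions, and let $T^{[i]}$ keep the first $i$ entries of $T$ and
set the others to zero. Both $f_j(T^{[i]})$ and $f_j(T-T^{[i]})$ are at
most $F_j$. Fix $j$ and $t>0$, and let $B_i$ be the event that $i$ is
the first index with $f_j(T^{[i]})>t$. These events partition
$\{F_j>t\}$. On $B_i$ we have $f_j(T^{[i]})\le t+M$, so $F_j>2t+M$
forces $f_j(T-T^{[i]})>t$. The latter event is independent of $B_i$ and
has probability at most $\PP(F_j>t)$. Summing over $i$ and applying
Markov's inequality gives
\[
 \PP(F_j-M>2t)\le\PP(F_j>t)^2\le t^{-1}\,\E F_j\;\PP(F_j>t).
\]
Multiplying by $8t$ and integrating yields $\E(F_j-M)^2\le8(\E F_j)^2$.
Now take expectations in
$g(T)\le\sqrt k\,M+(\sum_j(F_j-M)^2)^{1/2}$, and use Jensen's
inequality, $\E M\le\E F_j$ and $1+\sqrt8<4$.
\end{proof}

Second, the factor $\sqrt{k\log k}$ is optimal in both
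Theorem~\ref{thm:main} and Proposition~\ref{prop:modes}. This follows
from the next result, since a tensor of signs on $[2]^k$ has
$f_j=\sqrt2$ for every $j$. Lin and Lu prove it by Sudakov minoration
and Lindeberg replacement. We instead use the second moment method for
a planted model, as is done for spiked Gaussian tensors in
\cite{MRZ,PWB}.

\begin{proposition}[Lin and Lu {\cite[Theorem 1.2]{LL}}]
If $R$ has independent uniform $\pm1$ entries on $[2]^k$, then
$\E\norm R\ge c_0\sqrt{k\log k}$ for a universal $c_0>0$.
\end{proposition}

\begin{proof}
Since $\norm R\ge1$, we may assume that $k$ is large. Let
$x_j=(\cos\theta_j,\sin\theta_j)$, where the $\theta_j$ are independent
and uniform on $[\pi/6,\pi/3]$. Then $\sum_\alpha x_\alpha^2=1$ and
$0<x_\alpha\le(\sqrt3/2)^k$. Put $b_m=\E\cos^m(\theta_1-\theta_2)$.
We have $0<b_m<1$ for $m\ge1$. Also $b_m=O(m^{-1/2})$, because
$\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$ and $\theta_1-\theta_2$ has a
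bounded density. So there is a universal $c>0$ with
$b_m\le(m+1)^{-4c}$ for all $m$. Let $\beta=\sqrt{ck\log k}$. For large
$k$, every $\beta x_\alpha$ is at most $1$.

Define a law $\mathbb Q$ by first drawing $x$ and then drawing
independent signs $R_\alpha$ with means $\beta x_\alpha$. Given $x$,
the sum $R(x)$ has mean $\beta$ and variance at most $1$. By
Chebyshev's inequality, the event $B=\{\norm R\ge\beta/2\}$ satisfies
$\mathbb Q(B)\to1$ as $k\to\infty$.

The density of $\mathbb Q$ with respect to the uniform law $\PP$ is
$D=\E_x\prod_\alpha(1+\beta x_\alpha R_\alpha)$. With $x'$ an
independent copy of $x$,
\[
 \E D^2=\E_{x,x'}\prod_\alpha(1+\beta^2x_\alpha x'_\alpha)
 \le\E_{x,x'}\exp\Bigl(\beta^2\prod_j\langle x_j,x_j'\rangle\Bigr)
 =1+\sum_{m\ge1}\frac{\beta^{2m}}{m!}\,b_m^k.
\]
The terms with $1\le m\le\sqrt k$ total at most
$e\beta^{2\sqrt k}2^{-4ck}=o(1)$. Those with $m>\sqrt k$ total at most
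$e^{\beta^2}k^{-2ck}=k^{-ck}=o(1)$. By Cauchy--Schwarz,
$\PP(B)\ge\mathbb Q(B)^2/\E D^2\ge1-o(1)$. Thus $\E\norm R\ge\beta/4$
for all large $k$.
\end{proof}

\end{document}
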